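\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathbf{OPT}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\del}{del}

\title{On Sparsification of Stochastic Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic vertex cover was recently shown to admit a $(1+\eps)$-approximation with $O_\eps(n/p)$ non-adaptive queries. We determine whether this extends to the two standard generalizations of vertex cover: hypergraphs, and vertex costs. In our setting each edge of a known hypergraph is active independently with probability at least $p$. An algorithm queries a set of edges chosen in advance, and must then output a cheap set of vertices that is certain to meet every active edge.

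First, we show that in every hypergraph with edges of size at most $r$, a $(1+\eps)$-approximate cover can be found with $\widetilde O_r(\eps^{-(2r-1)})\cdot\opt/p$ queries, where $\opt\le n$ is the expected size of a minimum cover. The factor $\opt/p$ is necessary, and so is an exponent of $1/\eps$ that is linear in $r$. Second, we prove an analogous theorem, with additive error $\eps n$, for the variable-deletion version of every constraint satisfaction problem of bounded arity and domain. Third, we show that arbitrary vertex costs make such a theorem false, already for graphs. For some constant $\eps_0>0$, a $(1+\eps_0)$-approximation to weighted stochastic vertex cover requires $n(\log n)^{\Omega(1)}$ non-adaptive queries, even when $p=1/2$.
\end{abstract}

\section{Introduction}

This paper grows out of the work on stochastic vertex cover with few queries \cite{BBD22,DDH23,DSX25,BGP26}. There, an unknown random subgraph of a known graph must be covered after testing only a few edges. The central question of that line was answered by van den Brand et al.\ \cite{BGP26}: for unweighted graphs, $O_\eps(n/p)$ non-adaptive queries give a $(1+\eps)$-approximation. Vertex cover is the simplest covering problem, and it is natural to ask how much of this theorem depends on the constraints having two variables, and how much on the variables having equal cost. To our knowledge both questions were open.

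We study \emph{stochastic covering problems} of the following form. We are given a hypergraph whose edges have at most $r$ vertices, and a cost for each vertex. Equivalently, we are given a set cover instance in which each element lies in at most $r$ sets. Every edge is \emph{active} independently, with probability at least $p$. A \emph{sparsifier} selects a set $Q$ of edges. We then learn which edges of $Q$ are active, and output a set of vertices that is guaranteed to meet all active edges. In particular, the output has to meet every edge outside $Q$.

Two numbers measure a sparsifier. Its \emph{approximation ratio} compares the expected cost of the output with the expected cost $\opt$ of an optimal cover of the active edges. Its \emph{degree} is the number of queries per unit of $\opt$. Following the program that Dughmi, Kalayci and Patel \cite{DKP22} set out for packing problems, we ask for a ratio close to $1$ and a degree that is linear in $1/p$ and independent of the size of the instance.

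\subsection*{Results and Techniques}

Much as in \cite{DKP22}, we read the query set off samples of the stochastic optimum, and bound its size by charging $1/p$ queries to each element of a sampled solution. For covering, the simplest way to do this is to simulate a realization, compute its optimal cover $X$, and query the edges that $X$ misses. This gives a ratio of $2$ for all hypergraphs and costs (Theorem~\ref{thm:generic}). The loss arises because the output pays both for $X$ and for a cover of the true realization.

Our main result removes this loss (Theorem~\ref{thm:main}). For unit costs we obtain ratio $1+\eps$ with degree
\[
O_r\!\left(\eps^{-(2r-1)}\log^{r-1}(1/\eps)\right)\cdot\frac1p .
\]
The same holds for costs in $[1,W]$, with $\eps/W$ in place of $\eps$ in the degree. We still query every edge that $X$ misses. However, we hide those edges in a larger set $Q$ that carries very little information about the simulated realization. Such a set cannot be overfitted to the simulation, so it performs almost as well on the true realization.

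For graphs, the query set can be taken to be a sparse induced subgraph, with all other vertices placed in the cover in advance \cite{BGP26}. This fails for $r=3$. Take $k$ disjoint pairs $\{u,v\}$ and $k$ further vertices $z$, and let the edges be all triples $\{u,v,z\}$ and all singletons $\{u\},\{v\}$, with $p=1/2$. An optimal cover meets each pair, choosing its vertices according to the active singletons, and costs about $5k/4$. Any set of vertices that leaves only $o(k^2)$ triples uncovered meets almost all pairs or contains almost all $z$. Committing to it in advance brings the cost to at least about $3k/2$. We therefore commit to derived \emph{constraints}, such as ``$u$ or $v$'', and not only to vertices. We generate them by a branching procedure, run on a thin auxiliary sample of the edges and steered by $X$. The same argument applies to constraint satisfaction (Theorem~\ref{thm:csp}).

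Finally, we show that both hypotheses of the main theorem are needed. The degree must be $\Omega_r(\eps^{-(r-1)})$, and for unbounded $r$ the number of queries must be $n^{\Omega(1/\eps)}$ (Proposition~\ref{prop:rank}). With unbounded costs, $O(n/p)$ queries do not suffice even for graphs (Theorem~\ref{thm:weighted}). A few expensive vertices can make one of many sparse subgraphs the relevant one, and a non-adaptive algorithm cannot tell which.

\subsection*{Additional Discussion of Related Work}

Behnezhad, Blum and Derakhshan \cite{BBD22} introduced stochastic vertex cover, gave a $(2+\eps)$-approximation with $O_\eps(1/p)$ queries per vertex, and showed that $\Omega(n/p)$ queries are needed for any constant ratio. Derakhshan, Durvasula and Haghtalab \cite{DDH23} reached $3/2+\eps$ with $O_\eps(n/p)$ queries. They already use a simulated realization. They also show, using Ruzsa--Szemer\'edi graphs, that $3/2$ is optimal when some edges may be correlated. Derakhshan, Saneian and Xun \cite{DSX25} obtained $1+\eps$ with a number of queries governed by the density of such graphs, and \cite{BGP26} removed that overhead. Table~\ref{tab:summary} compares these results with ours. A different covering question, about minimum spanning trees of random subgraphs, was studied by Goemans and Vondr\'ak \cite{GV06}.

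Several of our tools come from elsewhere. The plan of comparing a small family of candidate query sets by means of a concentration bound is due to \cite{BGP26}. Our branching rule is an online form of the one in the sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ01}. Its thresholds and weight count follow \cite{CIP06} and the hypergraph container method \cite{BMS15,ST15,CS24}. Lemma~\ref{lem:select} is the standard change-of-measure bound on selection bias (see \cite{RZ16}). Our lower bound for costs combines induced subgraphs in the style of \cite{DDH23} with long-code gadgets in the style of Dinur and Safra \cite{DS05}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l||c|c||c|c|}
\hline
&\multicolumn{2}{c||}{\textbf{Previous Results}}&\multicolumn{2}{c|}{\textbf{This Work}}\\\hline
\textbf{Instance}&\textbf{Ratio}&\textbf{Queries}&\textbf{Ratio}&\textbf{Queries}\\\hline\hline
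Graph, unit costs&$1+\eps$ \cite{BGP26}&$O_\eps(n/p)$&$1+\eps$&$\widetilde O(\eps^{-3})\,\opt/p$\\\hline
Rank $r$, unit costs&--&--&$1+\eps$&$\widetilde O_r(\eps^{-(2r-1)})\,\opt/p$\\\hline
Rank $r$, unit costs&--&--&$1+\eps$&$\Omega_r(\eps^{-(r-1)})\,\opt$ needed\\\hline
Graph, any costs&--&--&$1+\eps_0$&$n(\log n)^{\Omega(1)}$ needed\\\hline
\end{tabular}
\caption{Non-adaptive sparsifiers with ratio close to $1$. The lower bounds hold with $p\ge1/2$. A dash means that we know of no earlier bound of this kind.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\subsection{Hypergraphs and Covers}

A hypergraph $(V,E)$ has $n=|V|$ vertices and a finite list $E$ of nonempty subsets of $V$, possibly with repetitions. It has \emph{rank} $r$ if each edge has at most $r$ vertices; we assume $r\ge2$. Each vertex has a cost $c_v>0$, and $c(X)=\sum_{v\in X}c_v$. A set $X\subseteq V$ \emph{covers} $F\subseteq E$ if it meets every edge of $F$. We write $\cov(F)$ for the minimum cost of a cover of $F$, and break ties among optimal covers by a fixed rule. Let $\miss(X)$ be the set of edges of $E$ disjoint from $X$.

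\subsection{Selection Bias}

\begin{lemma}\label{lem:select}
Let $\pi$ be a probability distribution on a finite set, and let $A$ be a real function on that set. Both may be random. Suppose that $\Ex\big[\sum_\sigma\pi(\sigma)\exp(A(\sigma))\big]\le1$. Then every random point $\sigma^*$ in the support of $\pi$, however it is correlated with $\pi$ and $A$, satisfies
\[
\Ex[A(\sigma^*)]\le\Ex\big[\ln(1/\pi(\sigma^*))\big].
\]
\end{lemma}
\begin{proof}
The term $\pi(\sigma^*)\exp(A(\sigma^*))$ is at most the whole sum, so its expectation is at most $1$. By Jensen's inequality its logarithm has expectation at most $0$.
\end{proof}

\subsection{Independent Sets in Product Graphs}

The \emph{density} of a subset is the fraction of the ambient set that it contains. We use the following theorem only in Section~\ref{sec:weighted}.

\begin{theorem}[Alon, Dinur, Friedgut and Sudakov \cite{ADFS04}]\label{thm:adfs}
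There is a constant $M\ge1$ such that the following holds for every $T$. Join two points of $\mathbb Z_3^T$ if they differ in all coordinates, and let $F$ be an independent set. Then $F$ has density $1/3-\eta$ for some $\eta\ge0$, and there are a coordinate $h$ and a value $a$ such that $\{x:x_h=a\}\setminus F$ has density at most $M\eta$.
\end{theorem}

\section{Problem Definition}

A \emph{stochastic covering problem} consists of a hypergraph with costs and a probability $p_e\in(0,1]$ for each edge. The \emph{active} set $R$ contains each edge $e$ independently with probability $p_e$. We put $p=\min_ep_e$ and $p(F)=\sum_{e\in F}p_e$, so that $|F|\le p(F)/p$. The benchmark is $\opt=\Ex[\cov(R)]$.

After querying $Q\subseteq E$, the cheapest output that is certain to cover $R$ costs
\[
Z_Q(R)=\cov\big((E\setminus Q)\cup(R\cap Q)\big).
\]
Let $\val(Q)=\Ex[Z_Q(R)]$, and note that $\val(Q)\ge\opt$. When $Q$ is random, $\val(Q)$ always refers to a fresh $R$, independent of $Q$. A sparsifier is \emph{$\alpha$-approximate} if $\Ex[\val(Q)]\le\alpha\opt$. When the costs are scaled to have minimum $1$, it has \emph{degree} $d$ if $\Ex|Q|\le d\cdot\opt$.

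\begin{example}
Let the hypergraph be a matching with $m$ edges, unit costs and $p_e=p$. Then $\opt=pm$ and $\val(Q)\ge m-|Q|$. If $p\le1/(2\alpha)$, an $\alpha$-approximate sparsifier therefore has degree at least $1/(2p)$.
\end{example}

\begin{question}
Which stochastic covering problems have $(1+\eps)$-approximate sparsifiers with $O_\eps(n/p)$ queries, or even with degree $O_\eps(1/p)$?
\end{question}

\subsection*{A Note on Computation}

As in \cite{DDH23,DSX25,BGP26}, we count queries and allow optimal covers to be computed. This is unavoidable for ratios near $1$, since the case $p=1$ is already NP-hard to approximate \cite{DS05}. Each of our sparsifiers computes one optimal solution, and otherwise runs in polynomial time for fixed $r$.

\section{Sparsification from the Stochastic Optimum}

In this section we analyze the simplest sparsifier, and develop the counting argument that all of our upper bounds use.

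\begin{algo}[Generic sparsifier]\label{alg:generic}
Draw $R_0$ from the distribution of $R$. Compute an optimal cover $X$ of $R_0$, and output $Q=\miss(X)$.
\end{algo}

\begin{theorem}\label{thm:generic}
For rank $r$ and arbitrary costs, Algorithm~\ref{alg:generic} is $2$-approximate and satisfies $\Ex[p(Q)]\le2(1+\ln r)\,\Ex|X|$.
\end{theorem}

Let $S\subseteq E$ contain each edge $e$ independently with probability $s_e$. A \emph{scan} of $S$ is a finite randomized procedure that adaptively \emph{examines} edges, each at most once. Examining $e$ reveals whether $e\in S$, and the scan has no other access to $S$. For a given $S$, let $\pi_S(\sigma)$ be the probability of the run $\sigma$ over the coins of the scan. Let $Q_\sigma$ be the set of edges examined in that run.

A scan examines about $1/s_e$ edges for each member of $S$ that it finds. We need this to remain true when the coins are replaced by choices made with full knowledge of $S$.

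\begin{lemma}\label{lem:scan}
Let $\sigma^*$ be a random run with $\pi_S(\sigma^*)>0$, correlated with $S$ in any way. Then
\[
\Ex\Big[\sum_{e\in Q_{\sigma^*}}s_e\Big]\le2\,\Ex|Q_{\sigma^*}\cap S|+2\,\Ex\big[\ln(1/\pi_S(\sigma^*))\big].
\]
\end{lemma}
\begin{proof}
Put $A(\sigma)=\frac12\sum_{e\in Q_\sigma}s_e-|Q_\sigma\cap S|$, and run the scan with its own coins. When an edge $e$ is examined, it lies in $S$ with probability $s_e$ given the past. The running value of $\exp(A)$ is then multiplied by a factor with conditional mean
\[
\exp(s_e/2)\big(1-s_e+s_e\exp(-1)\big)\le\exp(s_e/2)(1-s_e/2)\le1.
\]
Hence $\Ex\big[\sum_\sigma\pi_S(\sigma)\exp(A(\sigma))\big]\le1$, and Lemma~\ref{lem:select} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The union of $X$ and an optimal cover of $R$ covers $(E\setminus Q)\cup R$. This gives the ratio $2$.

For the size, consider the following scan of $R_0$. Start with $Y=\emptyset$ and go through the edges in a fixed order. Examine $e$ if $e\cap Y=\emptyset$, and if it belongs to $R_0$, add a uniformly random vertex of $e$ to $Y$. Since $X$ covers $R_0$, there is a run $\sigma^*$ that only adds vertices of $X$. It examines every edge of $\miss(X)$, finds at most $|X|$ edges of $R_0$, and has probability at least $r^{-|X|}$. Now apply Lemma~\ref{lem:scan}.
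\end{proof}

\section{Covering with Bounded Rank}\label{sec:main}

We now improve the ratio to $1+\eps$. Throughout this section the rank is $r$, the costs lie in $[1,W]$, and $0<\eps\le1/2$. Define
\[
\delta=\frac\eps W,\qquad\kappa=3+2\ln r,\qquad\gamma=\frac{\delta}{8\kappa},\qquad\beta(\Delta)=\frac{3^r(r\ln\Delta+2)}{\Delta}.
\]
Let $\Delta\ge2$ be the least integer with $\beta(\Delta)\le\delta^2/(64\kappa)$. Then $\Delta=O_r(\delta^{-2}\log(1/\delta))$.

The sparsifier maintains a family $\G$ of nonempty vertex sets, which are the constraints it has committed to. To \emph{insert} a set means to add it to $\G$ and to delete all members that strictly contain it. Let $d_j(K)$ be the current number of members of size $j$ that contain $K$. A pair $(j,K)$ with $1\le|K|<j\le r$ is \emph{heavy} if $d_j(K)\ge\Delta^{j-|K|}$.

\begin{algo}[Sparsifier for bounded rank]\label{alg:main}\hfill
\begin{enumerate}
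\item Draw $R_0$ from the distribution of $R$. Independently, let $S$ contain each edge $e$ independently with probability $\gamma p_e$. Compute an optimal cover $X$ of $R_0\cup S$.
\item Set $Q=\G=\emptyset$ and go through the edges in a fixed order. Skip $e$ if it contains a member of $\G$. Otherwise add $e$ to $Q$. If in addition $e\in S$, insert $e$, and repeat the following while a heavy pair exists.
\begin{enumerate}
\item Choose a heavy pair $(j,K)$ with $j$ minimum and, subject to that, $|K|$ maximum. Break remaining ties by a fixed order.
\item \emph{Kernel step.} If $K\cap X\ne\emptyset$, insert $K$.
\item \emph{Link step.} If $K\cap X=\emptyset$, list the members $A\supset K$ of size $j$, and insert $A\setminus K$ for each of them.
\end{enumerate}
\item Output $Q$.
\end{enumerate}
\end{algo}

Our main theorem bounds the ratio and the degree of this sparsifier.

\begin{theorem}\label{thm:main}
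Algorithm~\ref{alg:main} satisfies
\[
\Ex[\val(Q)]\le(1+\eps/2)\opt\qquad\text{and}\qquad\Ex[p(Q)]\le D\cdot\opt,
\]
where $D=O_r\big(\delta^{-(2r-1)}\log^{r-1}(1/\delta)\big)$. In particular, its degree is at most $D/p$.
\end{theorem}

\begin{corollary}\label{cor:fixed}
There is a fixed set $Q$ with $\val(Q)\le(1+\eps)\opt$ and $|Q|\le4D\cdot\opt/p$. There is also a subset $Q'\subseteq Q$ with $\val(Q')\le(1+2\eps)\opt$ in which every vertex lies in at most $4rD/(\delta p)$ edges.
\end{corollary}
\begin{proof}
Apply Markov's inequality to the nonnegative variables $\val(Q)-\opt$ and $p(Q)$. With probability at least $1/4$, both $\val(Q)\le(1+\eps)\opt$ and $p(Q)\le4D\cdot\opt$ hold. Fix such a $Q$. At most $\delta\opt$ vertices $v$ have $p(\{e\in Q:v\in e\})>4rD/\delta$. Remove their edges from $Q$ to get $Q'$. Adding these vertices to the output costs at most $\eps\opt$.
\end{proof}

The proof of Theorem~\ref{thm:main} has two parts. We first show that $Q$ reveals little about $X$. We then show that any query set with this property transfers from $R_0$ to a fresh realization.

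\subsection{The Branching Procedure}

Let the \emph{blind procedure} be Step~2 with the test on $K\cap X$ replaced by a coin: it takes a link step with probability $\Delta^{-r}$, and a kernel step otherwise. It never looks at $X$ or $R_0$, and it only needs to know whether $e\in S$ for the edges $e$ that it adds to $Q$.

In every run, $\G$ remains an antichain, and a set contains no member of $\G$ at the moment it is inserted. For an edge this is checked explicitly. The sets $K$ and $A\setminus K$ are nonempty proper subsets of a member, and the sets inserted in one link step are distinct and of equal size. It follows that the collection of sets containing a member of $\G$ grows strictly with each insertion. So every run terminates, and the blind procedure is a scan of $S$. Let $\pi_S$ be its distribution on runs, and let $\sigma^*$ be the run followed by Algorithm~\ref{alg:main}.

\begin{lemma}\label{lem:codegree}
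At all times, $d_\ell(J)\le2\Delta^{\ell-|J|}$ for every $\ell\le r$ and every nonempty $J$ with $|J|\le\ell$.
\end{lemma}
\begin{proof}
The case $|J|=\ell$ is trivial, so let $|J|<\ell$. The value $d_\ell(J)$ rises only in a step that inserts sets of size $\ell$. Just before such a step, $(\ell,J)$ is not heavy. Indeed, an edge is inserted only when no pair is heavy, while a kernel or link step for $(j,K)$ inserts sets of size less than $j$, and $j$ is minimum. So $d_\ell(J)<\Delta^{\ell-|J|}$ before the step.

Inserting an edge or a kernel adds at most $1$. A link step with $\ell=j-|K|$ adds nothing if $J$ meets $K$, and otherwise adds $d_j(K\cup J)$. In the latter case $|K|<|K\cup J|<j$, so $(j,K\cup J)$ is not heavy, by the maximality of $|K|$. Thus the step adds less than $\Delta^{j-|K|-|J|}=\Delta^{\ell-|J|}$.
\end{proof}

\begin{lemma}\label{lem:run}
For every $S$ and every set $X$ that covers $S$, the run $\sigma^*$ and its output $Q$ satisfy:
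\begin{enumerate}
\item $X$ covers $E\setminus Q$;
\item $|Q\cap S|\le3^r\Delta^{r-1}|X|$;
\item $\ln(1/\pi_S(\sigma^*))\le\beta(\Delta)\,|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $X$ meets every inserted set. It meets the edges of $S$ by assumption, and the kernels by the test. In a link step it meets $A$ but not $K$, and hence meets $A\setminus K$. Every skipped edge contains an inserted set, which proves the first claim.

Give a set $A$ the weight $\Delta^{-|A|}$, and let $w_j$ be the total weight of all sets of size $j$ that are ever inserted. Each such set either survives to the end or is deleted. Every survivor contains a vertex of $X$. By Lemma~\ref{lem:codegree}, the survivors of size $j$ have total weight at most $|X|\cdot2\Delta^{j-1}\cdot\Delta^{-j}=2|X|/\Delta$. By the same lemma, inserting a set of size $i<j$ deletes sets of size $j$ of total weight at most $2\Delta^{j-i}\Delta^{-j}$, which is twice its own weight. Therefore
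\[
w_j\le\frac{2|X|}{\Delta}+2\sum_{i<j}w_i,\qquad\text{and by induction}\qquad\sum_{i\le j}w_i\le\frac{(3^j-1)|X|}{\Delta}.
\]

Every inserted set has weight at least $\Delta^{-r}$, so there are at most $3^r\Delta^{r-1}|X|$ insertions. This bounds $|Q\cap S|$, and also the number of kernel steps. A link step for $(j,K)$ inserts at least $\Delta^{j-|K|}$ sets of size $j-|K|$, of total weight at least $1$. So there are at most $3^r|X|/\Delta$ link steps. Using $-\ln(1-x)\le2x$ for $x\le1/2$, we get
\[
\ln\frac1{\pi_S(\sigma^*)}\le\frac{3^r|X|}{\Delta}\cdot r\ln\Delta+3^r\Delta^{r-1}|X|\cdot2\Delta^{-r}=\beta(\Delta)|X|.\qedhere
\]
\end{proof}

\subsection{Passing to a Fresh Realization}

Let $Y$ be the optimal cover of $R$. All costs are at least $1$, so Theorem~\ref{thm:generic} gives
\begin{equation}\label{eq:kappa}
\Ex\big[\,|Y|+p(\miss(Y))\,\big]\le\kappa\,\Ex|Y|\le\kappa\opt.
\end{equation}
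We draw two consequences. The first is that the auxiliary sample is cheap to cover.

\begin{lemma}\label{lem:sprinkle}
The cover $X$ in Algorithm~\ref{alg:main} satisfies $\Ex[c(X)]\le(1+\eps/8)\opt$.
\end{lemma}
\begin{proof}
Take the optimal cover of $R_0$, and add one vertex from each edge of $S$ that it misses. Since $S$ is independent of $R_0$, \eqref{eq:kappa} bounds the expected added cost by $W\gamma\kappa\opt=\eps\opt/8$.
\end{proof}

The second is a concentration bound whose variance term involves $\opt$ and not $n$.

\begin{lemma}\label{lem:conc}
For every fixed $Q\subseteq E$ and every $\lambda\in[0,1]$,
\[
\Ex\Big[\exp\Big(\lambda\cdot\frac{\val(Q)-Z_Q(R)}{W}\Big)\Big]\le\exp(\lambda^2\kappa\opt).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:kappa}, some fixed set $U$ has $|U|+p(\miss(U))\le\kappa\opt$. Order $U$, and partition $E$ into groups as follows. For $u\in U$, one group consists of the edges whose first vertex in $U$ is $u$. Each edge of $\miss(U)$ is a group by itself. A single vertex covers any one group, so changing $R$ within a group changes $Z_Q(R)/W$ by at most $1$.

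Reveal $R$ one group at a time, and consider the Doob martingale of $Z_Q(R)/W$. Its increments have absolute value at most $1$. Their conditional variance is at most $1$ for the group of a vertex $u$, and at most $p_e$ for the group of an edge $e\in\miss(U)$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, an increment $\xi$ with conditional variance at most $v$ satisfies $\Ex[\exp(-\lambda\xi)\mid\text{past}]\le\exp(\lambda^2v)$. Multiplying over the groups proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a run $\sigma$ of the blind procedure, define
\[
A(\sigma)=\gamma\cdot\frac{\val(Q_\sigma)-Z_{Q_\sigma}(R_0)}{W}-\gamma^2\kappa\opt.
\]
Given $S$, the distribution $\pi_S$ and the sets $Q_\sigma$ are fixed, while $R_0$ is still distributed as $R$. Lemma~\ref{lem:conc} with $\lambda=\gamma$ therefore gives $\Ex\big[\sum_\sigma\pi_S(\sigma)\exp(A(\sigma))\big]\le1$. We apply Lemma~\ref{lem:select} to $\sigma^*$, whose output is $Q$, and use the third part of Lemma~\ref{lem:run}:
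\begin{equation}\label{eq:transfer}
\Ex[\val(Q)]\le\Ex[Z_Q(R_0)]+W\gamma\kappa\opt+\frac{W\beta(\Delta)}{\gamma}\,\Ex|X|.
\end{equation}
The set $X$ covers $R_0$, and it covers $E\setminus Q$ by the first part of Lemma~\ref{lem:run}. Hence $Z_Q(R_0)\le c(X)$. Our parameters give $W\gamma\kappa=\eps/8$ and $W\beta(\Delta)/\gamma\le\eps/8$. Lemma~\ref{lem:sprinkle} gives $\Ex|X|\le\Ex[c(X)]\le(1+\eps/8)\opt\le2\opt$. Thus
\[
\Ex[\val(Q)]\le\Big(1+\frac\eps8+\frac\eps8+\frac\eps4\Big)\opt=(1+\eps/2)\opt.
\]

For the size, we apply Lemma~\ref{lem:scan} with $s_e=\gamma p_e$, and then Lemma~\ref{lem:run}:
\begin{equation}\label{eq:size}
\gamma\,\Ex[p(Q)]\le2\big(3^r\Delta^{r-1}+\beta(\Delta)\big)\Ex|X|\le8\cdot3^r\Delta^{r-1}\opt.
\end{equation}
So we may take $D=8\cdot3^r\Delta^{r-1}/\gamma=O_r\big(\delta^{-(2r-1)}\log^{r-1}(1/\delta)\big)$. \qed

\section{Constraint Satisfaction with Deletions}

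The argument does not need the constraints to be monotone. Consider $n$ variables over a domain of size $q\ge2$, and a list $E$ of constraints. Each constraint has a nonempty scope of at most $r$ variables and a set of forbidden tuples, and is active independently with probability $p_e$. A partial assignment \emph{violates} a constraint if it assigns a forbidden tuple to the whole scope. Let $\del(F)$ be the least number of unassigned variables in a partial assignment that violates no constraint of $F$. Define $\opt$, $Z_Q$ and $\val$ as before, with $\del$ in place of $\cov$. Examples include odd cycle transversal, maximum induced $q$-colorable subgraph, and variable deletion for $r$-SAT.

\begin{theorem}\label{thm:csp}
For $0<\eps\le1/2$, there is a sparsifier with
\[
\Ex[\val(Q)]\le\opt+\eps n\qquad\text{and}\qquad\Ex[p(Q)]=O_{r,q}\big(\eps^{-(2r-1)}\log^{r-1}(1/\eps)\big)\cdot n.
\]
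\end{theorem}
\begin{proof}
Let $\gamma=\eps/(8\ln(q+1))$, and let $\Delta\ge2$ be the least integer with $\beta(\Delta)\le\eps\gamma/(2q)$. Draw $R_0$ and $S$ as in Algorithm~\ref{alg:main}, and let $x$ be an optimal partial assignment for $R_0\cup S$.

We replace Lemma~\ref{lem:sprinkle} as follows. Consider the scan of $R_0$ that picks one of the $(q+1)^n$ partial assignments uniformly, and examines the constraints that it violates. Select the run that picks an optimal assignment for $R_0$. By Lemma~\ref{lem:scan}, the constraints it violates have expected total probability at most $2n\ln(q+1)$. Unassigning one variable of each such constraint in $S$ shows that $\Ex[\del(R_0\cup S)]\le\opt+\eps n/4$.

To replace Lemma~\ref{lem:conc}, group the constraints by their first variable. There are at most $n$ groups, and each affects $Z_Q$ by at most $1$. The same proof gives $\Ex[\exp(\gamma(\val(Q)-Z_Q(R)))]\le\exp(\gamma^2n)$ for every fixed $Q$.

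Now take as vertices the $qn$ pairs $(v,a)$ of a variable and a value. Let $X$ consist of the pairs for which $x$ does not assign $a$ to $v$. A forbidden tuple is a set of at most $r$ pairs, and $x$ avoids it exactly when $X$ meets it. Run Step~2 of Algorithm~\ref{alg:main} on the constraints, skipping a constraint if each of its tuples contains a member of $\G$. For an unskipped constraint in $S$, go through its tuples one at a time. If a tuple contains no member of $\G$, insert it and resolve all heavy pairs before moving on.

Each constraint in $Q\cap S$ causes an insertion, and tuples are inserted only when no pair is heavy. So the proofs of Lemmas~\ref{lem:codegree} and~\ref{lem:run} apply unchanged. In particular $x$ violates no constraint outside $Q$, and $Z_Q(R_0)\le\del(R_0\cup S)$. Since $|X|\le qn$, the argument for \eqref{eq:transfer} gives
\[
\Ex[\val(Q)]\le\opt+\eps n/4+\gamma n+\beta(\Delta)qn/\gamma\le\opt+\eps n.
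\]
The first inequality of \eqref{eq:size} gives the bound on $\Ex[p(Q)]$.
\end{proof}

\section{Impossibility Results}

We now show that neither the bound on the rank nor the bound on the costs can be dropped from Theorem~\ref{thm:main}. Both results hold for every query set of the stated size, regardless of how it is computed. Both use instances in which all $p_e\ge1/2$.

\subsection{Large Rank}

\begin{proposition}\label{prop:rank}
Let $k\ge1$, $r\ge2$ and $\eps=1/(4k)$. There is an instance of rank $r$ with unit costs, $n=k+r$ and $\opt\le k+1$, in which every $Q$ with $\val(Q)\le(1+\eps)\opt$ has more than $\frac14\binom{k+r}{r}$ edges.
\end{proposition}
\begin{proof}
Take all $m=\binom{k+r}{r}$ sets of size $r$ as edges, each active with probability $1-1/m$. Then $\cov(E)=k+1$, and the complement of any inactive edge is a cover of size $k$. So $\opt\le k+(1-1/m)^m\le k+0.37$. Removing an edge lowers $\cov$ by at most $1$, so $\val(Q)\ge k+1-|Q|/m$. If $|Q|\le m/4$, this is at least $k+0.75>(1+\eps)(k+0.37)$.
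\end{proof}

For fixed $r$, the degree must therefore be $\Omega_r(\eps^{-(r-1)})$. For fixed $\eps$ and growing $r$, the number of queries must be $\Omega_\eps(n^{1/(4\eps)})$.

\subsection{Arbitrary Costs}\label{sec:weighted}

\begin{theorem}\label{thm:weighted}
There is a constant $\eps_0>0$ with the following property. For infinitely many $n$, there is a simple $n$-vertex graph with vertex costs and probabilities $p_e\in\{1/2,1\}$ in which every $Q$ with $|Q|\le n(\ln n)^{1/25}$ has $\val(Q)\ge(1+\eps_0)\opt$.
\end{theorem}

We first describe the graph. Let $M$ be the constant of Theorem~\ref{thm:adfs}, let $\omega=1/(4M)$, and let $d$ be a large even integer. The set $\Lb$ of \emph{labels} consists of the $T=\binom d{d/2}$ subsets of $[d]$ of size $d/2$. Put $\Lb_0=\Lb$, and $\Lb_i=\{h\in\Lb:i\in h\}$ for $i\in[d]$. There are three kinds of vertices.
\begin{itemize}
\item The \emph{center} $C$ is a copy of $\mathbb Z_3^{\Lb}$, of total cost $1$.
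\item For $0\le i\le d$, the \emph{block} $B_i$ is a copy of $\mathbb Z_3^{\Lb_i}$. The total cost of $B_0$ is $\omega/4$, and that of each other block is $\omega/d$.
\item For $i\in[d]$, there are \emph{switches} $a_i$ and $b_i$, each of cost $\omega/d$.
\end{itemize}
Costs are uniform within the center and within each block, and the total cost is less than $2$. The following edges have probability $1$.
\begin{itemize}
\item Two vertices of $C$ are joined if they differ in all coordinates.
\item Vertices $x\in C$ and $y\in B_i$ are joined if they differ in all coordinates of $\Lb_i$.
\item For $i\in[d]$, the switch $a_i$ is joined to all of $B_i$.
\end{itemize}
The remaining edges have probability $1/2$.
\begin{itemize}
\item For $i\in[d]$, there is an edge $a_ib_i$. Let $N\subseteq[d]$ index the active ones.
\item For a label $h$, let $u_h\in\mathbb Z_3^{\Lb}$ be $0$ in coordinate $h$ and $1$ elsewhere. The set $E_h$ consists of the edges $\{y,y+u_h\}$ for $y\in B_0$.
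\end{itemize}
The sets $E_h$ are pairwise disjoint, and each partitions $B_0$ into triangles. The set $\{y\in B_0:y_h=a\}$ is a union of $3^{T-2}$ triangles of $E_h$, and contains no edge of $E_g$ for $g\ne h$.

We work with independent sets, which are the complements of covers. Let
\[
\Phi=\frac13+\frac{\omega(2d-|N|)}{d}.
\]
All $o(1)$ terms below refer to $d\to\infty$.

\begin{lemma}\label{lem:complete}
The expected maximum cost of an independent set of $R$ is at least $\Ex[\Phi]+2\omega/9-o(1)$.
\end{lemma}
\begin{proof}
Given $N$, choose a label $h$ with $|h\cap N|=\min\{|N|,d/2\}$. Take the vertices of $C$ with $x_h=0$, all $b_i$, and the $a_i$ with $i\notin N$. Their cost is $\Phi$. For each $i\in h\cap N$, add the vertices of $B_i$ with $y_h=0$. These have expected total cost $\frac{\omega}{3d}\Ex|h\cap N|=\omega/6-o(1)$.

Finally, add a maximum independent set of the active edges in each triangle of $\{y\in B_0:y_h=0\}$. It has expected size $(3+2\cdot6+1)/8=2$, so these vertices have expected total cost $\frac\omega4\cdot\frac29=\omega/18$. The resulting set is independent, and $1/6+1/18=2/9$.
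\end{proof}

\begin{lemma}\label{lem:sound}
Fix $Q$ and $R$, and let $J$ be an independent set of $(E\setminus Q)\cup(R\cap Q)$. Then some label $h$ satisfies
\[
c(J)\le\Phi+\frac{\omega|h\cap N|}{3d}+\frac\omega4\min\Big\{\frac13,\ \frac19+\frac{|Q\cap E_h|}{3^T}\Big\}.
\]
\end{lemma}
\begin{proof}
The set $J$ contains no active edge. So $J\cap C$ has density $1/3-\eta$ in $C$, and Theorem~\ref{thm:adfs} provides $h$ and $a$ such that $P=\{x\in C:x_h=a\}\setminus J$ has density at most $M\eta$.

Call $y\in B_i$ \emph{aligned} if $h\in\Lb_i$ and $y_h=a$. For a non-aligned $y\in J\cap B_i$, let
\[
P_y=\{x\in C:x_h=a\text{ and }x_g=y_g+1\text{ for all }g\in\Lb_i\setminus\{h\}\}.
\]
Every vertex of $P_y$ is joined to $y$ with probability $1$, so $P_y\subseteq P$. If $h\notin\Lb_i$, the sets $P_y$ are disjoint and each has density $1/(3|B_i|)$. If $h\in\Lb_i$, each has density $1/|B_i|$, and a vertex lies in at most two of them. In both cases the non-aligned vertices of $J$ have density at most $3M\eta$ in $B_i$. Over all blocks, they cost at most $3M\eta\cdot5\omega/4\le\eta$. Together with $J\cap C$, they therefore cost at most $1/3$.

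We now bound the rest of $J$. For $i\notin N$, the part of $J$ in $\{a_i,b_i\}\cup B_i$ costs at most $2\omega/d$, because $a_i\in J$ excludes all of $B_i$. For $i\in N$, the set $J$ contains at most one of $a_i$ and $b_i$. The aligned vertices of $B_i$ cost $\omega/(3d)$ if $i\in h$, and there are none otherwise. These contributions total at most $\omega(2d-|N|)/d+\omega|h\cap N|/(3d)$.

The aligned vertices of $B_0$ have density $1/3$ and form $3^{T-2}$ triangles of $E_h$. Only a queried edge can lie inside $J$. So $J$ has at most $3^{T-2}+|Q\cap E_h|$ of these vertices, which gives the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We have $n=2\cdot3^T+d\cdot3^{T/2}+2d$. For large $d$, this gives $n\le3^{T+1}$ and $\ln n\le2^d$. Since $(\ln2)/25<1/32$, a set $Q$ of at most $n(\ln n)^{1/25}$ edges has $|Q|\le\exp(d/32)\,3^T/18$ for large $d$.

Call a label $h$ \emph{rich} if $|Q\cap E_h|>3^T/18$. There are at most $\exp(d/32)$ rich labels, and they are determined before $N$ is drawn. For a fixed label, Hoeffding's inequality gives $\Pr[|h\cap N|>3d/8]\le\exp(-d/16)$. So with probability $1-o(1)$, every rich label has $|h\cap N|\le3d/8$.

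On this event, consider the label $h$ given by Lemma~\ref{lem:sound}. If it is rich, then $c(J)\le\Phi+\omega/8+\omega/12$. If it is not, then $c(J)\le\Phi+\omega/6+\omega/24$. Both bounds equal $\Phi+5\omega/24$. Comparing with Lemma~\ref{lem:complete} and passing to complements, we get
\[
\val(Q)-\opt\ge\frac{2\omega}9-\frac{5\omega}{24}-o(1)=\frac{\omega}{72}-o(1).
\]
Since $\opt<2$, the theorem holds with $\eps_0=\omega/150$.
\end{proof}

If parallel edges are allowed, all probabilities can be made equal to $1/2$. Replace each edge of probability $1$ by enough copies that, with probability $1-o(1)$, every such edge has an active copy. This leaves $n$ unchanged, and alters the bounds above by $o(1)$.

\section{Open Questions}
\begin{itemize}
\item For rank $r$, the optimal exponent of $1/\eps$ in the degree lies between $r-1$ and $2r-1$. We do not know its value, even for graphs.
\item With arbitrary costs and fixed rank, the best ratio achievable with $O(n/p)$ non-adaptive queries is at least $1+\eps_0$ and at most $2$. What is it? Can $n\cdot\mathrm{polylog}(n)/p$ queries achieve $1+\eps$?
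\item Our edges are active independently. In subgraph-hitting problems, such as meeting all triangles of a random subgraph, overlapping constraints are correlated. Do these problems have $(1+\eps)$-approximate sparsifiers of degree $\mathrm{poly}(1/p)$?
\end{itemize}

\end{document}
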